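\documentclass[12pt]{article}

\usepackage{mathrsfs}
\usepackage{amssymb, amsthm, amsfonts, amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}

\newcommand{\Hs}{\mathscr{H}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\MT}{\mathscr{M}_T^+}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Jh}{\widehat{J}}
\newcommand{\Dh}{\widehat{\Delta}}
\newcommand{\phh}{\widehat{\varphi}}
\newcommand{\psh}{\widehat{\psi}}
\newcommand{\pih}{\widehat{\pi}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ot}{\otimes}

\title{Invariant weights for reflected and twisted quantum groups by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
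\noindent De Commer proved that the reflection of a locally compact quantum group across a Galois object $N$ has invariant weights, and deduced that twisting by a unitary 2-cocycle preserves the class of locally compact quantum groups. We give a short proof of both theorems in full generality. The right invariant weight is the limit of the sums $\sum_i a_iza_i^*$ over finite orthonormal systems $(a_i)$ in $N$. A single identity between bounded operators shows that this limit is scalar, semi-finite and invariant.
\end{abstract}

\section*{Introduction}

\noindent A space with a free and transitive action of a group determines a second group, namely that of its equivariant symmetries. The same holds for a Galois object of a Hopf algebra (\cite{Sch}), and then the second Hopf algebra can be very different from the first.\\

\noindent For a locally compact quantum group $(M,\Delta)$, this construction is due to De Commer (\cite{DeC1}). A \emph{Galois object} is an ergodic integrable coaction $\alpha:N\rightarrow N\ot M$ whose Galois map $G$ is unitary. The operators on $\Ls^2(N)$ which commute with the unitary implementation of $\alpha$ form a von Neumann algebra $\Ph$, with comultiplication $\Delta_{\Ph}(z)=G^*(1\ot z)G$. The main theorem of \cite{DeC1} says that this \emph{reflection} has left and right invariant weights. Its best known consequence is that $(\Mh,\Omega\Dh(\cdot)\Omega^*)$ is a locally compact quantum group for every unitary 2-cocycle $\Omega$.\\

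\noindent The proof in \cite{DeC1} reaches the weight through its modular theory. It compares the standard form of a basic construction with that of the crossed product, equips $N$ with a scaling group, a modular element and an invariant weight, and establishes the commutation relations between these. This produces a one-parameter group to which Connes' theorem on spatial derivatives applies. The resulting weight is shown to be left invariant by analytic continuation in a linking algebra, and a coinvolution then supplies the right invariant weight. A dual formulation is given in \cite{DeC2}, and the method is carried over to measured quantum groupoids in \cite{Eno}. We know of no other proof of the general theorem.\\

\noindent In this article, we write the weight down directly. Let $\psi_N$ be an invariant weight on $N$, and put
\[\psi_{\Ph}(z)=\sup\Big\|\sum_{i=1}^n a_iza_i^*\Big\|,\qquad z\in\Ph^+,\]
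the supremum being over all finite $\psi_N$-orthonormal systems in $N$. For any positive operator $z$ for which these sums stay bounded, they increase to an element $T(z)$ of $N'$. The Galois map turns $a_i\ot1$ into $\alpha(a_i)$, up to a flip, and $\alpha$ acts on orthonormal systems by a unitary matrix. It follows that
\[\sum_i(a_i\ot1)\,G^*(1\ot z)G\,(a_i^*\ot1)\ \nearrow\ 1\ot T(z).\]
From this formula one reads off that $T$ is scalar on $\Ph$, that $\psi_{\Ph}$ is semi-finite, and that it is right invariant. Averaging over $N'$ instead of $N$ gives a left invariant weight, simply because $G$ commutes with $1\ot N'$. The argument needs no relative tensor product, dual weight, scaling group, spatial derivative, linking algebra or coinvolution.\\

\noindent We keep two ingredients of \cite{DeC1}, and prove them again: the algebraic relations of the Galois map (Lemma \ref{LemRel}) and the construction of the modular element (Proposition \ref{PropMod}). The map $T$ is the bounded part of the operator valued weight dual to $\psi_N$ (\cite{Haa}, \cite{Con}). The idea of finding Haar weights by restriction from a larger algebra is also not new. It occurs for depth 2 inclusions in \cite{EN}, and in the trace formulas of Van Daele and Woronowicz (\cite{VDae}, \cite{Wor}). For compact quantum groups, related sums describe the quantum multiplicities of \cite{BDV}. Our contribution is the displayed identity and the way it is used.\\

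\noindent The first section treats averaging over a weight. In the second section, we collect what is needed about Galois objects. The third section contains the main theorem (Theorem \ref{TheoMain}), and the fourth the application to 2-cocycles. The fifth section, on which nothing else depends, checks that our left invariant weight is a multiple of the one defined in \cite{DeC1}.\\

\noindent \qquad \textit{Preliminaries and notations}\\

\noindent No separability is assumed. Scalar products are linear in the first variable. We write $\omega_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$, $\omega_\xi=\omega_{\xi,\xi}$, and $\theta_\xi$ for the rank one operator $\langle\,\cdot\,,\xi\rangle\xi$. The symbol $\nearrow$ denotes strong convergence of an increasing net. For a weight $\chi$ we put $\Ns_\chi=\{x\mid\chi(x^*x)<\infty\}$, and nsf stands for normal, semi-finite and faithful.\\

\noindent A \emph{locally compact quantum group} is a Hopf-von Neumann algebra $(M,\Delta)$ with nsf weights $\varphi$ and $\psi$ such that
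\[\varphi((\omega\ot\iota)\Delta(x))=\omega(1)\varphi(x),\qquad \psi((\iota\ot\omega)\Delta(y))=\omega(1)\psi(y)\]
for $\omega\in M_*^+$ and $x,y\in M^+$ with $\varphi(x),\psi(y)<\infty$. These identities then hold on all of $M^+$ (\cite{KV2}, Proposition 3.1). We fix such an $(M,\Delta)$ on $\Hs=\Ls^2(M)$ and use the notation of \cite{KV2}. Thus $\Lambda$ and $\Gamma$ are the GNS-maps of $\varphi$ and $\psi=\varphi(\Jh\cdot\Jh)$, and $\Wh=\Sigma W^*\Sigma\in\Mh\ot M$ and $V\in\Mh'\ot M$ are the usual multiplicative unitaries. They satisfy $\Delta(m)=V(m\ot1)V^*$, $\Dh(y)=\Wh^*(1\ot y)\Wh$ and $(\iota\ot\Delta)(\Wh)=\Wh_{13}\Wh_{12}$. We use the following facts from \cite{KV1} and \cite{KV2}.

\begin{itemize}
\item[(Q1)] For $\omega\in M_*$, $m\in\Ns_\varphi$ and $n\in\Ns_\psi$,
\[(\iota\ot\omega)(\Wh)\Lambda(m)=\Lambda((\omega\ot\iota)\Delta(m)),\quad (\iota\ot\omega)(V)\Gamma(n)=\Gamma((\iota\ot\omega)\Delta(n)).\]
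These slices of $\Wh$ and $V$ are $\sigma$-weakly dense in $\Mh$ and $\Mh'$ respectively.

\item[(Q2)] The modular element $\delta$ satisfies $\varphi(\delta^{-it}\cdot\delta^{it})=\nu^{-t}\varphi$ for some $\nu>0$. If $m\in M$, $m'\in\Ns_\varphi$ and $m\delta^{1/2}\subseteq m'$, then $m\in\Ns_\psi$ and $\Gamma(m)=\Lambda(m')$. The unitaries $d_t=J\delta^{it}J\in M'$ satisfy
\[\Wh^*(d_t\ot1)\Wh=d_t\ot\delta^{it}.\]
(Conjugate $W^*(1\ot\delta^{it})W=\delta^{it}\ot\delta^{it}$ by $\Jh\ot J$.)

\item[(Q3)] For $\omega\in M_*$ and $c=(\omega\ot\iota)(W)$,
\[\phh(c^*c)=\sup\{|\omega(m^*)|^2\mid\varphi(m^*m)\leq1\}.\]
(When the right side is finite, this is the definition of $\phh$. When the left side is finite, Pontryagin duality gives $\omega(m^*)=\langle\widehat{\Lambda}(c),\Lambda(m)\rangle$ on a core for $\Lambda$, so the right side is finite too.) This is needed only in sections 4 and 5.
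\end{itemize}

\noindent Let $\alpha:N\rightarrow N\ot M$ be a right coaction with fixed point algebra $N^\alpha$, and let $\alpha^{\op}:N\rightarrow M\ot N$ be its flip. We write the crossed product with flipped legs, as $N\rtimes M=(\alpha^{\op}(N)\cup(\Mh'\ot1))''$. We use the following general facts from \cite{Vae}, translated to right coactions.

\begin{itemize}
\item[(C1)] (Proposition 1.3.) The map $(\iota\ot\varphi)\alpha$ is a normal faithful operator valued weight from $N$ to $N^\alpha$. One calls $\alpha$ \emph{integrable} if it is semi-finite. If $\alpha$ is \emph{ergodic}, i.e.\ $N^\alpha=\mathbb{C}$, it is a weight, denoted by $\varphi_N$.

\item[(C2)] (Biduality, Theorems 2.6 and 2.7.) The algebras $\alpha^{\op}(N)$ and $B(\Hs)\ot1$ generate $B(\Hs)\ot N$, and the crossed product is the fixed point algebra of the bidual coaction:
\[N\rtimes M=\{z\in B(\Hs)\ot N\mid(\iota\ot\alpha)(z)=\Wh_{13}z_{12}\Wh_{13}^*\}.\]

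\item[(C3)] (Propositions 2.4 and 2.5.) Let $\alpha$ be ergodic and integrable, and let $\Lambda_N$ and $J_N$ be the GNS-map and modular conjugation of $\varphi_N$. The formula
\[(\iota\ot\omega_{\zeta,\zeta'})(U)\Lambda_N(x)=\Lambda_N((\iota\ot\omega_{\delta^{-1/2}\zeta,\zeta'})\alpha(x)),\qquad\zeta\in\mathscr{D}(\delta^{-1/2}),\]
defines a unitary $U\in B(\Ls^2(N))\ot M$, the \emph{unitary implementation}. It satisfies $(\iota\ot\Delta)(U)=U_{12}U_{13}$, $\alpha(x)=U(x\ot1)U^*$ and $(J_N\ot\Jh)U(J_N\ot\Jh)=U^*$. For $(N,\alpha)=(M,\Delta)$, it equals $V$.
\end{itemize}

\section{Preliminaries on averaging over a weight}

\noindent Let $N\subseteq B(\Ks)$ be a von Neumann algebra, and $\chi$ an nsf weight on $N$ with GNS-map $\Lambda_\chi:\Ns_\chi\rightarrow\Ls$. Given a finite-dimensional subspace $E\subseteq\Ns_\chi$, choose a basis $a_1,\ldots,a_n$ of $E$ for which the $\Lambda_\chi(a_i)$ are orthonormal, and put
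\[T_E(z)=\sum_{i=1}^na_iza_i^*,\qquad z\in B(\Ks).\]
Two such bases differ by a unitary matrix, so $T_E$ depends only on $E$. For $z\geq0$, the net $T_E(z)$ increases with $E$. Let $\MT$ be the set of $z\in B(\Ks)^+$ for which this net is bounded, and denote its limit by $T(z)$. Then $\MT$ is a hereditary cone on which $T$ is additive and positively homogeneous.\\

\noindent A vector $\xi\in\Ks$ is called \emph{$\chi$-bounded} if $\Lambda_\chi(a)\mapsto a\xi$ extends to a bounded operator $R_\xi:\Ls\rightarrow\Ks$. Such vectors form a dense subspace (\cite{Con}; \cite{Tak}, section IX.3). We write $p_E$ for the projection of $\Ls$ onto $\Lambda_\chi(E)$, so that $p_E\nearrow1$.

\begin{Lem}\label{LemT}
\begin{enumerate}
\item For $z\in\MT$ we have $T(z)\in N'$, and $T(z)=0$ only if $z=0$.
\item We have $\theta_\xi\in\MT$ iff $\xi$ is $\chi$-bounded, and then $T(\theta_\xi)=R_\xi R_\xi^*$.
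\item The cone $\MT$ contains a net which increases to $1$.
\end{enumerate}
\end{Lem}

\begin{proof} For a unitary $u\in N$ we have $uT_E(z)u^*=T_{uE}(z)$, hence $uT(z)u^*=T(z)$. If $T(z)=0$, then $az^{1/2}=0$ for all $a$ in the $\sigma$-weakly dense set $\Ns_\chi$, so $z=0$.

If $\theta_\xi\in\MT$, then $\|a\xi\|^2=\|a\theta_\xi a^*\|\leq\|T(\theta_\xi)\|$ whenever $\chi(a^*a)=1$, so $\xi$ is $\chi$-bounded. Conversely, if $\xi$ is $\chi$-bounded, then $T_E(\theta_\xi)=R_\xi p_ER_\xi^*\nearrow R_\xi R_\xi^*$.

For the last statement, take the projections onto the finite-dimensional spaces of $\chi$-bounded vectors.
\end{proof}

\begin{Lem}\label{LemEq} Let $\alpha:N\rightarrow N\ot M$ be a coaction. Suppose there is a unitary $Y$ on $\Ls\ot\Hs$ such that, for all $a\in\Ns_\chi$ and $\omega\in B(\Hs)_*$, we have $(\iota\ot\omega)\alpha(a)\in\Ns_\chi$ and
\begin{equation}\label{EqY}\Lambda_\chi((\iota\ot\omega)\alpha(a))=(\iota\ot\omega)(Y)\Lambda_\chi(a).\end{equation}
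Then for every $z\in\MT$,
\[S_E(z):=\sum_{i=1}^n\alpha(a_i)(z\ot1)\alpha(a_i)^*\ \nearrow\ T(z)\ot1.\]
\end{Lem}

\begin{proof} Like $T_E(z)$, the operator $S_E(z)$ depends only on $E$ and increases with it. Let $\xi$ be $\chi$-bounded. Applying $R_\xi$ to (\ref{EqY}) for $\omega=\omega_{\zeta,\zeta'}$, with $\zeta'$ arbitrary, we find
\[\alpha(a)(\xi\ot\zeta)=(R_\xi\ot1)Y(\Lambda_\chi(a)\ot\zeta),\qquad a\in\Ns_\chi,\ \zeta\in\Hs.\]
Therefore
\[S_E(\theta_\xi)=(R_\xi\ot1)Y(p_E\ot1)Y^*(R_\xi^*\ot1)\ \nearrow\ R_\xi R_\xi^*\ot1=T(\theta_\xi)\ot1.\]
A general $z\in\MT$ equals $\sum_j\theta_{z^{1/2}e_j}$, where $(e_j)$ is an orthonormal basis of $\Ks$, and each summand lies in $\MT$. As $S_E$ and $T_E$ are normal, the result follows by exchanging the supremum over $E$ with the supremum over finite partial sums.
\end{proof}

\section{Galois objects and their invariant weights}

\noindent Let $\alpha$ be an ergodic integrable coaction on $N$, with unitary implementation $U$, and put $\Ks=\Ls^2(N)$. Since $(\varphi\ot\iota)\alpha^{\op}=\varphi_N(\cdot)1$, there is an isometry
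\[G:\Ks\ot\Ks\rightarrow\Hs\ot\Ks:\ \Lambda_N(x)\ot\Lambda_N(y)\mapsto(\Lambda\ot\Lambda_N)(\alpha^{\op}(x)(1\ot y)).\]
This is the \emph{Galois map}, written $\tilde{G}$ in \cite{DeC1}. One calls $(N,\alpha)$ a \emph{Galois object} if $G$ is unitary.

\begin{Lem}\label{LemRel} The Galois map has the following properties:
\begin{itemize}
\item[\textup{(G1)}] $G\in B(\Ks,\Hs)\ot N$, that is, $G$ commutes with $1\ot N'$,
\item[\textup{(G2)}] $G(x\ot1)=\alpha^{\op}(x)G$ for $x\in N$,
\item[\textup{(G3)}] $G_{12}U_{13}=V_{13}G_{12}$,
\item[\textup{(G4)}] $U_{23}G_{12}U_{23}^*=\Wh_{13}G_{12}$, that is, $(\iota\ot\alpha)(G)=\Wh_{13}G_{12}$.
\end{itemize}
\end{Lem}

\begin{proof} For $\omega\in B(\Ks)_*$, the slice $G_\omega=(\iota\ot\omega)(G)$ is given by
\[G_\omega\Lambda_N(x)=\Lambda((\omega\ot\iota)\alpha(x)),\qquad x\in\Ns_{\varphi_N}.\]
For $\omega=\omega_{\Lambda_N(y),\Lambda_N(y')}$ this is the definition of $G$, and the general case follows as $\Lambda$ is closed. So $G_\omega$ depends only on the restriction of $\omega$ to $N$, which is (G1). Property (G2) is immediate from the definition. Next, for $\omega'\in M_*$ the coaction property gives
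\[(\omega\ot\iota)\alpha\circ(\iota\ot\omega')\alpha=(\iota\ot\omega')\Delta\circ(\omega\ot\iota)\alpha.\]
By (C3), applied to $N$ and to $M$, it follows that $G_\omega\,(\iota\ot\omega_{\zeta,\zeta'})(U)=(\iota\ot\omega_{\zeta,\zeta'})(V)\,G_\omega$ for $\zeta\in\mathscr{D}(\delta^{-1/2})$. This is (G3). In the same way, (Q1) gives $(\iota\ot\omega')(\Wh)\,G_\omega=G_{(\omega\ot\omega')\alpha}$, which is (G4).
\end{proof}

\noindent For a 2-cocycle, these relations can be checked by hand. We therefore take them as axioms.

\begin{Def} A \emph{Galois triple} $(N,U,G)$ consists of a von Neumann algebra $N$ on a Hilbert space $\Ks\neq0$, a unitary $U\in B(\Ks)\ot M$ such that $(\iota\ot\Delta)(U)=U_{12}U_{13}$ and $U(N\ot1)U^*\subseteq N\ot M$, and an isometry $G:\Ks\ot\Ks\rightarrow\Hs\ot\Ks$ satisfying \textup{(G1)--(G4)} for the coaction $\alpha(x)=U(x\ot1)U^*$. We then put
\[\Ph=\{z\in B(\Ks)\mid U(z\ot1)=(z\ot1)U\}.\]
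\end{Def}

\noindent Fix a Galois triple. Note that $N\cap\Ph=N^\alpha$.

\begin{Prop}\label{PropRho} There is a surjective normal $^*$-homomorphism $\rho:N\rtimes M\rightarrow B(\Ks)$ such that $G^*cG=\rho(c)\ot1$. We have $\Ph=\rho(\Mh'\ot1)'$ and
\[N\cap\Ph=N'\cap\Ph=\mathbb{C}.\]
Moreover, $G$ is unitary iff $\rho$ is faithful iff $N\rtimes M$ is a type I factor.
\end{Prop}

\begin{proof} By (G2) and (G3), the range of $G$ is invariant under $\alpha^{\op}(N)$ and $\Mh'\ot1$. So $p=GG^*$ commutes with $N\rtimes M$, and $c\mapsto G^*cG$ is a normal $^*$-homomorphism. It sends $\alpha^{\op}(x)$ to $x\ot1$ and $(\iota\ot\omega)(V)\ot1$ to $(\iota\ot\omega)(U)\ot1$. This gives $\rho$, and shows that $\rho(\Mh'\ot1)'=\Ph$ and $\rho(N\rtimes M)'=N'\cap\Ph$.

Let $z\in B(\Ks)\ot N^\alpha$. By (G1), (G4) and (C2), we have $GzG^*\in N\rtimes M$, and so $z=\rho(GzG^*)\ot1$. Hence $N^\alpha=\mathbb{C}$ and $\rho$ is onto, whence $N'\cap\Ph=\mathbb{C}$. Taking $z=1$, we see that $p$ is a non-zero central projection of $N\rtimes M$. The kernel of $\rho$ is $(1-p)(N\rtimes M)$, and the last statement follows.
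\end{proof}

\noindent \textit{Remark:} In particular, we recover the equivalence of the three descriptions of a Galois object given in \cite{DeC1}, and $\Ph$ is the algebra considered there.\\

\noindent The next argument is De Commer's (\cite{DeC1}, section 3).

\begin{Prop}\label{PropMod} If $G$ is unitary, there is a non-singular positive operator $\delta_N$ affiliated with $N$ such that $\alpha(\delta_N^{it})=\delta_N^{it}\ot\delta^{it}$ for all $t\in\mathbb{R}$.
\end{Prop}

\begin{proof} By (Q2), $(d_t\ot1)\Wh(d_t^*\ot1)=\Wh(1\ot\delta^{it})$. So $d_t$ normalizes $\Mh$, and hence $\Mh'$. As $d_t\ot1$ commutes with $\alpha^{\op}(N)$, it normalizes $N\rtimes M=G(B(\Ks)\ot1)G^*$. Thus $D_t=G^*(d_t\ot1)G\in B(\Ks)\ot N$ normalizes $B(\Ks)\ot1$.

Every $\sigma$-weakly continuous one-parameter group of automorphisms of $B(\Ks)$ is implemented by a strongly continuous unitary group (\cite{BR}, Example 3.2.35). Hence $D_t=h_t\ot k_t$ for strongly continuous unitary groups $h_t\in B(\Ks)$ and $k_t\in N$. By (G4) and (Q2),
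\[h_t\ot\alpha(k_t)=G_{12}^*\Wh_{13}^*(d_t\ot1\ot1)\Wh_{13}G_{12}=h_t\ot k_t\ot\delta^{it}.\]
So we can define $\delta_N$ by $\delta_N^{it}=k_t$.
\end{proof}

\noindent Fix an orthonormal basis $(e_j)$ of $\Ks$, and write $s_j^\xi(x)=(\omega_{\xi,e_j}\ot\iota)\alpha(x)$ for $\xi\in\Ks$ and $x\in N$. Then $\sum_j|s_j^\xi(x)|^2=(\omega_\xi\ot\iota)\alpha(x^*x)$. Since $\alpha$ is ergodic, the weight $\varphi_N$ is defined, and
\begin{equation}\label{EqPhi}\sum_j\varphi(|s_j^\xi(x)|^2)=\|\xi\|^2\,\varphi_N(x^*x).\end{equation}

\begin{Prop}\label{PropPsi} Suppose that $G$ is unitary and $\alpha$ is integrable. Let $\eta$ be a non-zero vector in $\mathscr{D}(\delta_N^{-1/2})$. Then
\[\psi_N=\psi\circ(\omega_\eta\ot\iota)\alpha\]
is an nsf weight on $N$ which satisfies the hypothesis of Lemma \ref{LemEq}.
\end{Prop}

\begin{proof} Clearly $\psi_N$ is a normal weight, with $\psi_N(a^*a)=\sum_j\psi(|s_j^\eta(a)|^2)$. So we can take as its GNS-map
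\[\Gamma_N(a)=\sum_je_j\ot\Gamma(s_j^\eta(a))\in\Ks\ot\Hs,\qquad a\in\Ns_{\psi_N},\]
with $\Ls$ the closure of the range.\\

\noindent \emph{The unitary $Y$.} We have $s_j^\eta((\iota\ot\omega)\alpha(a))=(\iota\ot\omega)\Delta(s_j^\eta(a))$. So for $a\in\Ns_{\psi_N}$, (Q1) shows that $(\iota\ot\omega)\alpha(a)\in\Ns_{\psi_N}$ and
\begin{equation}\label{EqGam}\Gamma_N((\iota\ot\omega)\alpha(a))=(1\ot(\iota\ot\omega)(V))\,\Gamma_N(a).\end{equation}
Hence $\Ls$ is invariant under the von Neumann algebra $1\ot\Mh'$. Then $\Ls\ot\Hs$ reduces $V_{23}$, and the restriction $Y$ of $V_{23}$ to this space is a unitary satisfying (\ref{EqY}).\\

\noindent \emph{Faithfulness.} The kernel of $\Gamma_N$ is the common kernel of the $s_j^\eta$. It is thus a $\sigma$-weakly closed left ideal $Nq$, for a projection $q\neq1$. By (\ref{EqGam}), it contains all $(\iota\ot\omega)\alpha(q)$, so $\alpha(q)\leq q\ot1$. This means that $U$ maps $q\Ks\ot\Hs$ into itself. So $q\Ks$ is invariant under all $(\iota\ot\omega)(U)$, and these are $\sigma$-weakly dense in $\rho(\Mh'\ot1)=\Ph'$. Hence $q\in N\cap\Ph=\mathbb{C}$, and $q=0$.\\

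\noindent \emph{Semi-finiteness.} Put $g=\exp(-(\log\delta_N)^2)\in N$, and let $g'\in N$ be the closure of $g\delta_N^{1/2}$. Then $g'=\int f(t)\delta_N^{it}\,dt$, where $|f(t)|$ is a multiple of $e^{-t^2/4}$. Write $\|x\|_2=\varphi_N(x^*x)^{1/2}$, and let $x\in\Ns_{\varphi_N}$. By Proposition \ref{PropMod} and (Q2), $\|x\delta_N^{it}\|_2=\nu^{-t/2}\|x\|_2$. Since $\varphi_N$ is a supremum of normal positive functionals, Minkowski's inequality gives
\[\|xg'\|_2\leq\|x\|_2\int|f(t)|\,\nu^{-t/2}\,dt<\infty.\]
Put $\eta'=\delta_N^{-1/2}\eta$. As $\alpha(\delta_N)=\delta_N\ot\delta$, we have $\alpha(xg)(\eta\ot\delta^{1/2}\zeta)=\alpha(xg')(\eta'\ot\zeta)$ for $\zeta\in\mathscr{D}(\delta^{1/2})$. In other words, $s_j^\eta(xg)\delta^{1/2}\subseteq s_j^{\eta'}(xg')$. By (Q2) and (\ref{EqPhi}),
\[\psi_N(|xg|^2)=\sum_j\varphi(|s_j^{\eta'}(xg')|^2)=\|\eta'\|^2\,\|xg'\|_2^2<\infty.\]
So $\Ns_{\varphi_N}g\subseteq\Ns_{\psi_N}$. By integrability, the $\sigma$-weak closure of the left ideal $\Ns_{\psi_N}$ contains $g$. As $g$ is injective, this closure is $N$.
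\end{proof}

\section{The weights on the reflection}

\noindent In this section, $(N,U,G)$ is a Galois triple with $G$ unitary and $\alpha$ integrable, for instance the triple of a Galois object. We put
\[\beta(z)=G^*(1\ot z)G,\qquad z\in B(\Ks).\]

\begin{Lem}\label{LemCom} We have $\beta(B(\Ks))\subseteq\Ph\ot B(\Ks)$ and $\beta(\Ph)\subseteq\Ph\ot\Ph$. Moreover, $(\beta\ot\iota)\beta=(\iota\ot\beta)\beta$.
\end{Lem}

\begin{proof} By (G3), $\beta(z)_{12}$ commutes with $U_{13}$, which is the first inclusion. Writing (G4) as $G_{12}U_{23}=\Wh_{13}^*U_{23}G_{12}$, we get
\begin{equation}\label{EqComm}U_{23}^*\,\beta(z)_{12}\,U_{23}=(\beta\ot\iota)(U^*(z\ot1)U).\end{equation}
For $z\in\Ph$ the right side is $\beta(z)_{12}$, and the second inclusion follows. Finally, (G1), (G2) and (G4) give $G_{23}G_{12}G_{23}^*=(\iota\ot\alpha^{\op})(G)=\Wh_{12}G_{13}$. Hence
\[(\beta\ot\iota)\beta(z)=G_{12}^*G_{23}^*z_3G_{23}G_{12}=G_{23}^*G_{13}^*z_3G_{13}G_{23}=(\iota\ot\beta)\beta(z).\qedhere\]
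\end{proof}

\noindent So the restriction $\Delta_{\Ph}$ of $\beta$ makes $\Ph$ a Hopf-von Neumann algebra. We now apply section 1 to the weight $\chi=\psi_N$ of Proposition \ref{PropPsi}.

\begin{Lem}\label{LemKey} For every $z\in\MT$,
\[(T_E\ot\iota)\beta(z)\ \nearrow\ 1\ot T(z).\]
\end{Lem}

\begin{proof} By (G2) and Lemma \ref{LemEq},
\[(T_E\ot\iota)\beta(z)=G^*\Big(\sum_i\alpha^{\op}(a_i)(1\ot z)\alpha^{\op}(a_i)^*\Big)G\ \nearrow\ G^*(1\ot T(z))G.\]
Since $T(z)\in N'$, the limit equals $1\ot T(z)$ by (G1).
\end{proof}

\begin{Prop}\label{PropRight} The formula
\[\psi_{\Ph}(z)=\sup_E\|T_E(z)\|,\qquad z\in\Ph^+,\]
defines a right invariant nsf weight on $(\Ph,\Delta_{\Ph})$. If $\psi_{\Ph}(z)<\infty$, then $T(z)=\psi_{\Ph}(z)1$.
\end{Prop}

\begin{proof} Let $z\in\Ph\cap\MT$. The net in Lemma \ref{LemKey} then lies in $B(\Ks)\ot\Ph$. So $T(z)\in N'\cap\Ph=\mathbb{C}$, and $T(z)=\psi_{\Ph}(z)1$. Since $\MT$ is a hereditary cone on which $T$ is additive, $\psi_{\Ph}$ is a weight. It is normal, being the supremum of the functionals $\omega_\xi\circ T_E$ with $\|\xi\|=1$. It is faithful by Lemma \ref{LemT}.

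Now let $z\in\MT$ be arbitrary, and let $\omega$ be a normal state on $B(\Ks)$. Then $(\iota\ot\omega)\beta(z)\in\Ph^+$ by Lemma \ref{LemCom}, and applying $\iota\ot\omega$ to Lemma \ref{LemKey} gives
\[\psi_{\Ph}((\iota\ot\omega)\beta(z))=\omega(T(z))<\infty.\]
For $z\in\Ph\cap\MT$, this is right invariance. If instead we let $z\nearrow1$ within $\MT$, we obtain elements of finite weight which increase to $1$. So $\psi_{\Ph}$ is semi-finite.
\end{proof}

\begin{Theorem}\label{TheoMain} Let $(N,\alpha)$ be a Galois object for $(M,\Delta)$. Then $(\Ph,\Delta_{\Ph})$ is a locally compact quantum group, with right invariant weight $\psi_{\Ph}$ and left invariant weight $\varphi_{\Ph}=\psi_{\Ph}(J_N\cdot J_N)$.
\end{Theorem}

\begin{proof} By (C3), $J_N\Ph J_N=\Ph$, so $\varphi_{\Ph}$ is an nsf weight on $\Ph$. Only its left invariance remains to be shown. Put
\[T_E'(z)=J_NT_E(J_NzJ_N)J_N=\sum_ib_izb_i^*,\qquad b_i=J_Na_iJ_N\in N'.\]
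Then $\varphi_{\Ph}(z)=\sup_E\|T'_E(z)\|$ for $z\in\Ph^+$. If this number is finite, then $T_E'(z)\nearrow\varphi_{\Ph}(z)1$ by Proposition \ref{PropRight}. Since the $1\ot b_i$ commute with $G$,
\[(\iota\ot T_E')\Delta_{\Ph}(z)=G^*(1\ot T_E'(z))G\ \nearrow\ \varphi_{\Ph}(z)1.\]
Applying $\omega\ot\iota$ for $\omega\in\Ph_*^+$, we get $\varphi_{\Ph}((\omega\ot\iota)\Delta_{\Ph}(z))=\omega(1)\varphi_{\Ph}(z)$.
\end{proof}

\section{Cocycle twists}

\noindent Let $\Omega\in\Mh\ot\Mh$ be a unitary such that $(\Omega\ot1)(\Dh\ot\iota)(\Omega)=(1\ot\Omega)(\iota\ot\Dh)(\Omega)$, and put $\Dh_\Omega=\Omega\Dh(\cdot)\Omega^*$. Let $G=\Wh\Omega^*$, and let $N\subseteq B(\Hs)$ be the von Neumann algebra generated by the slices $(\omega\ot\iota)(G)$. This is the cocycle crossed product of Vaes and Vainerman. The following lemma is essentially in the first section of \cite{VV}, and we include a direct proof.

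\begin{Lem} The triple $(N,V,G)$ is a Galois triple, and its coaction is integrable.
\end{Lem}

\begin{proof} Property (G1) holds by construction, and (G3) holds because the first leg of $G$ lies in $\Mh$. Since $V_{23}$ commutes with $\Omega_{12}$,
\[V_{23}G_{12}V_{23}^*=(\iota\ot\Delta)(\Wh)\,\Omega_{12}^*=\Wh_{13}G_{12}.\]
This proves (G4) and the inclusion $V(N\ot1)V^*\subseteq N\ot M$. The pentagon equation and the cocycle identity give
\begin{align*}G_{23}G_{12}&=\Wh_{23}\Wh_{12}\,(\Dh\ot\iota)(\Omega^*)\,\Omega_{12}^*\\&=\Wh_{12}\Wh_{13}\Wh_{23}\,(\iota\ot\Dh)(\Omega^*)\,\Omega_{23}^*=\Wh_{12}G_{13}G_{23}.\end{align*}
So $G_{23}G_{12}G_{23}^*=(\iota\ot\alpha^{\op})(G)$. Hence $G(x\ot1)G^*=\alpha^{\op}(x)$ holds for the generators of $N$, and (G2) follows.

By Proposition \ref{PropRho}, $\alpha$ is ergodic. Let $\zeta\in\Hs$ be $\phh$-bounded. By (Q3) for $\Mh$, we have
\[\varphi(|(\omega_{\xi,\zeta}\ot\iota)(\Wh)|^2)\leq\|R_\zeta\|^2\|\xi\|^2,\qquad\xi\in\Hs.\]
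Put $a=(\omega_{\xi,\zeta}\ot\iota)(G)$, choose a unit vector $\xi'$, and write $G(\xi\ot\xi')=\sum_j\xi_j\ot e_j$. By (G4), $s_j^{\xi'}(a)=(\omega_{\xi_j,\zeta}\ot\iota)(\Wh)$, so (\ref{EqPhi}) gives $\varphi_N(a^*a)\leq\|R_\zeta\|^2\|\xi\|^2$. Write the $\sigma$-weak closure of $\Ns_{\varphi_N}$ as $Nq$, with $q$ a projection. Then $a(1-q)=0$ for all $a$ as above. As the vectors $\zeta$ are dense, $G(1\ot(1-q))=0$, and so $q=1$.
\end{proof}

\begin{Theorem} For every unitary 2-cocycle $\Omega$, the pair $(\Mh,\Dh_\Omega)$ is a locally compact quantum group.
\end{Theorem}

\begin{proof} For the above triple, $\Ph=\Mh$ and $\Delta_{\Ph}(y)=\Omega\Wh^*(1\ot y)\Wh\Omega^*=\Dh_\Omega(y)$. So Proposition \ref{PropRight} provides a right invariant nsf weight. By Pontryagin duality, this conclusion holds for a 2-cocycle on any locally compact quantum group. Apply it to $(\Mh,\Dh^{\op})$ and its 2-cocycle $\Omega_{21}$. We obtain a right invariant nsf weight for $(\Dh_\Omega)^{\op}$, that is, a left invariant one for $\Dh_\Omega$.
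\end{proof}

\section{The spatial derivative of the left invariant weight}

\noindent Let $(N,\alpha)$ be a Galois object, and $\nabla_N$ the modular operator of $\varphi_N$. We identify $\Mh'$ with $\Ph'$ by $\pih(y)=\rho(y\ot1)$, and equip it with the weights $\phh^{\op}=\phh(\Jh\cdot\Jh)$ and $\psh^{\op}=\psh(\Jh\cdot\Jh)$. Put
\[u_t=\nabla_N^{it}\,\pih(\Jh\widehat{\delta}^{-it}\Jh).\]
In \cite{DeC1}, where $u_t$ is written $P_N^{it}$, the left invariant weight is introduced as the nsf weight $\phi$ for which $(d\phi/d\phh^{\op})^{it}$ is the product of the commuting unitaries $J_N\delta_N^{it}J_N\in N'$ and $u_t$. The next proposition shows that such a weight is a multiple of $\varphi_{\Ph}$. So Theorem \ref{TheoMain} also yields the invariance of that particular weight.\\

\noindent We recall some standard facts (\cite{Con}, \cite{Haa}, and Chapter III of \cite{Ter}). Let $\phi$ and $\mu$ be nsf weights on a von Neumann algebra $Q\subseteq B(\Ks)$ and on $Q'$. Then $(d\phi/d\mu)^{-1}=d\mu/d\phi$, and $(d\phi_1/d\mu)^{it}=(D\phi_1:D\phi)_t\,(d\phi/d\mu)^{it}$ for any other nsf weight $\phi_1$ on $Q$. If $F$ is an nsf operator valued weight from $B(\Ks)$ to $Q$, the modular group of $\phi\circ F$ restricts to that of $\phi$. If moreover
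\begin{equation}\label{EqSp}\omega_\xi(F(\theta_\eta))=\sup\{|\langle\xi,y\eta\rangle|^2\mid y\in Q',\ \mu(y^*y)\leq1\}\qquad\textrm{for all }\xi,\eta\in\Ks,\end{equation}
then $d\phi/d\mu$ is the density of $\phi\circ F$ with respect to the trace.

\begin{Prop} An nsf weight $\phi$ on $\Ph$ is a multiple of $\varphi_{\Ph}$ iff $(d\phi/d\phh^{\op})^{it}\in N'u_t$ for all $t\in\mathbb{R}$.
\end{Prop}

\begin{proof} The map $\beta$ is a left coaction of the locally compact quantum group $\Ph$ on $B(\Ks)$, and its fixed point algebra is $N'$. Indeed, $N'$ is fixed by (G1). Conversely, if $\beta(z)=1\ot z$, then $1\ot z$ commutes with $G(N\ot1)G^*=\alpha^{\op}(N)$, so $z\in N'$ by (C2). The map $\gamma(z)=U^*(z\ot1)U$ is a right coaction of $(M,\Delta^{\op})$ with fixed point algebra $\Ph$. By (C1),
\[F_1=(\psi_{\Ph}\ot\iota)\beta\qquad\textrm{and}\qquad F_2=(\iota\ot\psi)\gamma\]
are normal faithful operator valued weights from $B(\Ks)$ to $N'$ and to $\Ph$. The first restricts to $\psi_{\Ph}$ on $\Ph$. By (C3), the second restricts to $\varphi_N^{\op}=\varphi_N(J_N\cdot J_N)$ on $N'$. In particular, both are semi-finite. By (\ref{EqComm}), we have $(\iota\ot\gamma)\beta=(\beta\ot\iota)\gamma$. Applying $\psi_{\Ph}\ot\iota\ot\psi$ and Fubini's theorem, we get
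\begin{equation}\label{EqFub}\varphi_N^{\op}\circ F_1=\psi_{\Ph}\circ F_2.\end{equation}

Next, $\omega_\xi(F_2(\theta_\eta))=\psi(c^*c)$ with $c=(\omega_{\xi,\eta}\ot\iota)(U)=(\omega_{\xi,\eta}\pih\ot\iota)(V)$. The quantum group $\Mh'$ has left invariant weight $\phh^{\op}$, multiplicative unitary $V$ and dual $(M,\Delta^{\op})$ (\cite{KV2}, section 4). So (Q3) says that $F_2$ satisfies (\ref{EqSp}) with $\mu=\phh^{\op}$. Hence the weight (\ref{EqFub}) has density $A=d\psi_{\Ph}/d\phh^{\op}$. Its modular group restricts on $N'$ to that of $\varphi_N^{\op}$, so $A^{it}\in N\nabla_N^{-it}$.

By (C3) for $U$ and for $V$, we have $J_N\pih(y)J_N=\pih(JyJ)$. Also $\phh^{\op}(J\cdot J)=\psh^{\op}$. Therefore $B=J_NAJ_N$ equals $d\varphi_{\Ph}/d\psh^{\op}$, and $B^{it}=J_NA^{-it}J_N\in N'\nabla_N^{it}$. The cocycle $w_t=(D\psh^{\op}:D\phh^{\op})_t=\Jh(D\psh:D\phh)_{-t}\Jh$ is a scalar multiple of $\Jh\widehat{\delta}^{-it}\Jh$. Thus
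\[(d\varphi_{\Ph}/d\phh^{\op})^{it}=B^{it}\,\pih(w_t)\in N'u_t,\]
and the same holds for multiples of $\varphi_{\Ph}$.

Conversely, if $(d\phi/d\phh^{\op})^{it}\in N'u_t$ for all $t$, then
\[(D\phi:D\varphi_{\Ph})_t=(d\phi/d\phh^{\op})^{it}\,(d\varphi_{\Ph}/d\phh^{\op})^{-it}\in\Ph\cap N'=\mathbb{C},\]
so $\phi$ is a multiple of $\varphi_{\Ph}$.
\end{proof}

\end{document}
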